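\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MinVPA}{\textsc{MinVPA}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\act}[1]{\xrightarrow{#1}}

\begin{document}

\title[Minimization of visibly pushdown automata is inapproximable]
{Minimization of visibly pushdown automata is inapproximable, even over two letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{visibly pushdown automata, minimization, approximation}

\begin{abstract}
We show that it is NP-hard to approximate the minimal size of a deterministic
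visibly pushdown automaton with $n$ states within a factor $n^{1-\varepsilon}$,
already over an alphabet with one call symbol and one return symbol.
Under the exponential time hypothesis, the best ratio achievable in polynomial
time lies between $n/(\log n)^{O(1)}$ and $O(n\log\log n/\log n)$.
The lower bounds come from a reduction from 3-SAT to the problem of telling
regular languages apart with a small deterministic automaton.
This reduction has an exponential gap and does not use the PCP theorem.
\end{abstract}

\maketitle

\section{Introduction}

Visibly pushdown automata (VPA)~\cite{AM04}, studied earlier as input-driven
automata~\cite{Meh80}, are pushdown automata in which the input letter dictates
the stack operation. They serve as models of recursive programs and of XML
processing. They can be determinized, and each of their languages has a
canonical deterministic automaton defined by congruences~\cite{AKMV05}.
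However, the canonical automaton may be exponentially larger than a smallest
one. This paper asks how close an efficient algorithm can get to the smallest
size.

\medskip

\emph{Exact minimization.}
Polynomial-time minimization is known for several classes of VPA whose states
are grouped into modules, once the grouping is fixed~\cite{AKMV05,KMV06,CW07}.
For unrestricted deterministic VPA, Gauwin, Muscholl and Raskin~\cite{GMR20}
proved that minimization is NP-complete. They also noted that their construction
can be adapted to exclude every constant approximation ratio. We know of no
stronger lower bound, and this one leaves two questions open. The reduction
uses one call symbol for each vertex of a graph, so it says nothing about fixed
alphabets. And there is a wide range between constant ratios and the ratio $n$
obtained by returning the $n$-state input unchanged.

\medskip

Our main result answers the first question, and answers the second up to the
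power of a logarithm. Over every alphabet with at least one call and one return
symbol, it is NP-hard to distinguish automata that can be reduced to
$n^{\varepsilon}$ states from automata that need $n^{1-\varepsilon}$ states.
Over all other alphabets, minimization is polynomial. Under the exponential time
hypothesis (ETH), even the ratio $n/(\log n)^{\gamma}$ is out of reach for some
constant $\gamma$, whereas the ratio $O(n\log\log n/\log n)$ is achievable.
In terms of the minimal size $k$, one can efficiently find an equivalent
automaton with $2^{O(k\log k)}$ states, but under ETH not one with
$2^{k^{1/\gamma}}$ states.

The lower bounds go through a problem on finite automata. We are given
nondeterministic finite automata (NFA) for languages $L_1,\dots,L_B$, and we look
for a deterministic finite automaton (DFA) that names the right language
whenever its input lies in one of them. We call such a DFA a \emph{classifier}.
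From a formula we build NFA that have a classifier with $O(B^3)$ states if the
formula is satisfiable, and none with at most $2^B$ states otherwise.

\medskip

\emph{Further related work.}
Finding a smallest DFA that separates two languages given by DFA is NP-complete;
see~\cite{KLS22}. For languages given as finite samples, Pitt and
Warmuth~\cite{PW93} excluded every polynomial in the optimum, without using
PCPs, and Chalermsook, Laekhanukit and Nanongkai~\cite{CLN14} proved hardness
within $n^{1-\varepsilon}$, where $n$ is the sample size. In those results the
gap is bounded by the size of the instance. Our reduction to VPA needs a gap
much larger than the instance, because the small VPA contains a copy of the NFA.

Our exponential gap is inspired by the proof of Atserias and
M\"uller~\cite{AM20} that automating resolution is NP-hard. We borrow the idea
that a satisfying assignment singles out one path through a purported
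refutation, and that this path can be followed with little memory.
As in~\cite{GMR20}, the return transitions of our VPA check which of several
regular languages is being tested. Our algorithm computes a variant of the
canonical automaton of~\cite{AKMV05}, so that construction is not new; we
include it with its analysis to show how sharp the lower bound is.

For comparison, minimization of NFA admits no ratio $o(n)$ unless
$\mathrm{P}=\mathrm{PSPACE}$~\cite{GS07}. A practical method for reducing VPA,
based on Max-SAT, is given in~\cite{HST17}.

\section{Automata}

We write $[w]$ for $\{1,\dots,w\}$. Logarithms are in base $2$.

\subsection{Visibly pushdown automata}

We use the model of~\cite{GMR20}. A \emph{visibly pushdown alphabet} is a finite
set of letters, each of which is a \emph{call}, a \emph{return} or an
\emph{internal} symbol. A \emph{deterministic VPA} has a finite set $Q$ of
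states, an initial state, a set of final states, a finite stack alphabet, and
partial transition functions. On a call, the state and the letter determine the
next state and a symbol that is pushed. On an internal symbol, they determine
the next state, and the stack is unchanged. On a return, the top symbol is
popped, and it determines the next state together with the state and the letter.
The automaton \emph{blocks} if the transition is undefined, or if it reads a
return on the empty stack. It starts with the empty stack and accepts if it ends
in a final state. All VPA below are deterministic.

A word is \emph{well-matched} if its calls and returns are balanced like
parentheses. We will often use the following fact. If every return of a word is
matched by an earlier call of that word, then the state reached on it, or the
fact of blocking, depends only on the starting state and not on the stack.
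A well-matched word moreover leaves the stack as it was.

\medskip

\emph{Minimization.}
The size $|\Cc|$ of a VPA is its number of states. We write $\opt(K)$ for the
least size of a VPA accepting $K$, and $\opt(\Cc)$ for $\opt(L(\Cc))$.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}ll}
\multicolumn{2}{@{\hspace{\parindent}}l}{\MinVPA}\\
\textbf{Input:} & a deterministic VPA $\Cc$ and an integer $N$\\
\textbf{Question:} & is $\opt(\Cc)\le N$?
\end{tabular}
\medskip

Equivalence of deterministic VPA is decidable in polynomial time~\cite{AM04},
and \MinVPA{} is in NP~\cite{GMR20}. An algorithm has \emph{ratio} $\rho(n)$ if,
given $\Cc$ of size $n$, it returns an equivalent VPA of size at most
$\rho(n)\cdot\opt(\Cc)$. One of our lower bounds uses the following hypothesis,
which is implied by ETH~\cite{IPZ01}.
\begin{itemize}
\item[(H)] For some $\delta>0$, satisfiability of 3-CNF formulas with $m$
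clauses cannot be decided in time $2^{O(m^\delta)}$.
\end{itemize}

Our main result is the following.

\begin{thm}\label{th:main}
Fix an alphabet with at least one call and one return symbol. Let $n$ denote the
size of the input VPA $\Cc$.
\begin{enumerate}
\item For every $0<\varepsilon<1/2$, it is NP-hard to distinguish
$\opt(\Cc)\le n^{\varepsilon}$ from $\opt(\Cc)\ge n^{1-\varepsilon}$.
Hence \MinVPA{} is NP-complete over this alphabet, and it is NP-hard to achieve
the ratio $n^{1-\varepsilon}$ for any $\varepsilon>0$.
\item Under \textup{(H)} there is a constant $\gamma$ such that no
polynomial-time algorithm has ratio $O(n/(\log n)^{\gamma})$, and none always
returns an equivalent VPA of size $O\bigl(2^{\opt(\Cc)^{1/\gamma}}\bigr)$.
\item Some polynomial-time algorithm returns an equivalent VPA of size at most
$(k+1)^{k+1}$, where $k=\opt(\Cc)$, and has ratio $O(n\log\log n/\log n)$.
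This holds even if the alphabet is part of the input.
\end{enumerate}
\end{thm}

The condition on the alphabet is necessary for the lower bounds. Without calls
or without returns no stack symbol is ever read, and the problem is the
minimization of a partial DFA. Both lower bounds follow from a single reduction.

\begin{thm}\label{th:gap}
There is a constant $d$ with the following property. Given a 3-CNF formula
$\varphi$ with $m$ clauses and an integer $B\ge2$, one can construct in time
$2^B(mB)^{O(1)}$ a VPA $\Cc$ over one call $c$ and one return $r$ such that
$2^B\le|\Cc|\le 2^B(mB)^d$ and:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\opt(\Cc)\le(mB)^d$;
\item if $\varphi$ is unsatisfiable, then $\opt(\Cc)\ge 2^B-1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Item~(3) is proved in Section~\ref{sec:alg}. For the other two items we apply
Theorem~\ref{th:gap}, assuming that $m$ is large. Additional letters in the
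alphabet do not change $\opt(\Cc)$, since their transitions can be deleted.

For~(1), fix an integer $a\ge(2d+1)/\varepsilon$ and let
$B=\lceil a\log m\rceil\le m$. The construction takes polynomial time, and
$m^a\le 2^B\le n\le 2^Bm^{2d}$. If $\varphi$ is satisfiable, then
$\opt(\Cc)\le m^{2d}\le n^{\varepsilon}$. Otherwise
$\opt(\Cc)\ge 2^B/2\ge n/m^{2d+1}\ge n^{1-\varepsilon}$.
The claim about ratios follows by using this gap with $\varepsilon/3$ in place
of $\varepsilon$.

For~(2), take $\delta$ from (H), and let $B=\lceil m^\delta\rceil$,
$f=d(1+1/\delta)$ and $\gamma=2f+1$. Then $(mB)^d\le B^f$ and $\log n\ge B$.
If $\varphi$ is satisfiable, an algorithm of the first kind returns a VPA of size
$O(B^f\cdot 2^BB^f/B^{\gamma})=O(2^B/B)$, and one of the second kind returns a
VPA of size $O(2^{\sqrt B})$. Both sizes are below $2^B-1$. So either algorithm
would decide satisfiability in time $2^{O(B)}=2^{O(m^\delta)}$.
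\end{proof}

\subsection{Classifiers and VPA minimization}

Let $L_1,\dots,L_B$ be languages over an ordinary alphabet $\Lambda$.
A \emph{classifier} for them is a complete DFA over $\Lambda$ in which each
state has an output in $[B]$, such that every word of $L_b$ leads to a state
with output $b$. Nothing is required on the remaining words. At the other
extreme, a complete DFA \emph{confuses} $L_1,\dots,L_B$ if there are words
$u_1\in L_1,\dots,u_B\in L_B$ that all lead to the same state.

For example, let $L_1=(a^6)^*$ and $L_2=a(a^6)^*$. Counting letters modulo $2$
or modulo $3$ gives a classifier. Counting modulo $5$ confuses the two
languages, as the empty word and $a^{25}$ show.

The next proposition is the core of the paper. We prove it in
Section~\ref{sec:hard}.

\begin{prop}\label{prop:class}
Given a 3-CNF formula $\varphi$ with $m$ clauses and an integer $B\ge2$, one can
construct in time $(mB)^{O(1)}$ NFA for languages $L_1,\dots,L_B$ such that:
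\begin{enumerate}
\item if $\varphi$ is satisfiable, they have a classifier with $O(B^3)$ states;
\item if $\varphi$ is unsatisfiable, every complete DFA with at most $2^B$
states confuses them.
\end{enumerate}
\end{prop}

We now transfer this gap to VPA. The automaton will read a word of some $L_b$,
then a vector $z$ of $B$ bits, and must later check the bit $z_b$. If it can
compute $b$ before reading $z$, it has to store one bit of $z$. If it is
confused about $b$, it has to store all of them.

\begin{prop}\label{prop:vpa}
Let $\Nn_1,\dots,\Nn_B$ be NFA over $\Lambda$ for $L_1,\dots,L_B$, and let $R$ be
the disjoint union of their state sets. In time $2^B(|R|+|\Lambda|+B)^{O(1)}$ one
can construct a VPA $\Cc$ of size $2^{B+1}+|R|+2$, over $|\Lambda|+|R|+5$
letters, such that:
\begin{enumerate}
\item if $L_1,\dots,L_B$ have a classifier with $k$ states, then
$\opt(\Cc)\le k+2B(B+1)+|R|+2$;
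\item if every complete DFA with at most $2^B$ states confuses $L_1,\dots,L_B$,
then $\opt(\Cc)\ge2^B-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The calls are the letters of $\Lambda$ and two new letters $\vdash$ and $\#$.
The internal symbols are $0$ and $1$. The returns are the elements of $R$ and a
new letter $\dashv$. Let $K$ consist of the words
\[
{\vdash}\;a_1\cdots a_j\;\#\;z\;s_j\,s_{j-1}\cdots s_0\;{\dashv}
\qquad(j\ge0,\ z\in\{0,1\}^B)
\]
such that, for some $b$, the sequence $s_0\act{a_1}s_1\cdots\act{a_j}s_j$ is an
accepting run of $\Nn_b$ and $z_b=1$. Note that $s_j$ determines $b$.

The VPA $\Cc$ for $K$ pushes each call that it reads, and works in three phases.
\begin{itemize}
\item It reads $\vdash$ in its initial state, and then $a_1\cdots a_j$ in a
single second state.
\item After $\#$ it stores $z$, using one state for each binary word of length
at most $B$. From a word $z$ of length $B$, it pops $\#$ on a return $s\in R$ and
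goes to state $s$, provided that $s$ is final in some $\Nn_b$ with $z_b=1$.
\item From $s\in R$, it pops $a\in\Lambda$ on a return $s'\in R$ and goes to
$s'$, provided that $s'\act{a}s$ is a transition. If $s$ is initial in its NFA,
it pops $\vdash$ on $\dashv$ and goes to the unique final state, which has no
outgoing transitions.
\end{itemize}
This automaton accepts $K$ and has the stated size.

For~(1), run the classifier during the first phase, and let $b$ be its output
when $\#$ is read. In the second phase store only $b$, the number of bits read,
and the bit $z_b$. This takes $2B(B+1)$ states. After $B$ bits, allow the return
$s$ only if $z_b=1$ and $s$ is final in $\Nn_b$. Keep the third phase unchanged.
Every accepted word is in $K$. Conversely, if a word of $K$ contains a run of
$\Nn_{b'}$, then $a_1\cdots a_j\in L_{b'}$. So $b=b'$ and the word is accepted.

For~(2), suppose that a VPA $\Dd$ for $K$ has a state set $Q$ with
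$|Q|\le2^B-2$. Its call transitions define a complete DFA over $\Lambda$ with
states $Q\cup\{\bot\}$, where $\bot$ stands for blocking. Take as its initial
state the state of $\Dd$ after $\vdash$. By assumption, there are words
$u_b\in L_b$ for $b\in[B]$ that all lead to the same $q\in Q\cup\{\bot\}$.

For $z\in\{0,1\}^B$, let $q_z\in Q\cup\{\bot\}$ be the state reached from $q$ on
$\#z$. It does not depend on the stack. By counting, $q_z=q_{z'}$ for some
$z\neq z'$, say with $z_b=1$ and $z'_b=0$. Then $\Dd$ either blocks on both
${\vdash}u_b\#z$ and ${\vdash}u_b\#z'$, or reaches the same state and stack on
both. Append to these words the reversal of an accepting run of $\Nn_b$ on
$u_b$, followed by $\dashv$. The first word is then in $K$ and the second is
not, a contradiction.
\end{proof}

It remains to pass to two letters. Given a visibly pushdown alphabet
$\{e_1,\dots,e_\alpha\}$, define a morphism $\enc$ into $\{c,r\}^*$ by
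\[
\enc(e_j)=
\begin{cases}
c\,(cr)^j\,r\,c&\text{if $e_j$ is a call,}\\
c\,(cr)^j\,r\,r&\text{if $e_j$ is a return,}\\
c\,(cr)^j\,r&\text{if $e_j$ is internal.}
\end{cases}
\]
These words form a prefix code, so $\enc$ is injective.

\begin{lem}\label{lem:enc}
From a VPA $\Cc$ for $K$ one can construct in polynomial time a VPA for
$\enc(K)$ of size $(3\alpha+2)|\Cc|$. Moreover,
$\opt(K)\le\opt(\enc(K))\le(3\alpha+2)\,\opt(K)$.
\end{lem}

\begin{proof}
Attach to each state $q$ of $\Cc$ a decoder that remembers $q$ and the part of
the current codeword read so far. It has one state for each of the words
$c(cr)^j$ with $0\le j\le\alpha$, and for each of the words $c(cr)^{j-1}c$ and
$c(cr)^jr$ with $1\le j\le\alpha$. While reading $c(cr)^jr$ it pushes and pops a
dummy symbol. On the last letter of $\enc(e_j)$ it also performs the transition
of $\Cc$ from $q$ on $e_j$. The initial and final states are those of $\Cc$.
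This VPA accepts $\enc(K)$, which proves the first claim and the upper bound.

Conversely, let $\Dd$ accept $\enc(K)$. Since $c(cr)^jr$ is well-matched, the
effect of $\enc(e_j)$ on $\Dd$ is that of a single, possibly undefined,
transition of the same type as $e_j$. These transitions define a VPA with the
states of $\Dd$ that accepts $\enc^{-1}(\enc(K))=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Apply Proposition~\ref{prop:class}, Proposition~\ref{prop:vpa} and
Lemma~\ref{lem:enc} in turn. The numbers $|R|$, $|\Lambda|$ and $\alpha$ are all
$(mB)^{O(1)}$.
\end{proof}

\begin{rem}
The automaton of Theorem~\ref{th:gap} has $2^B(mB)^{O(1)}$ transitions and stack
symbols, and the small automaton of the satisfiable case has $(mB)^{O(1)}$.
So items~(1) and~(2) of Theorem~\ref{th:main} also hold when the size of a VPA
counts its states, stack symbols and transitions together.
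\end{rem}

\section{An exponential gap for classifiers}\label{sec:hard}

This section proves Proposition~\ref{prop:class}. Let $C_1,\dots,C_m$ be the
clauses of $\varphi$. Repeating literals if necessary, we assume that each
clause has exactly three. Let $t=B^2$.

Informally, a word will describe a search tree for $\varphi$ that is constantly
pruned to keep its width bounded. A satisfying assignment selects a path in this
tree, and a small DFA can follow that path. The word reveals the index $b$ to
this DFA at the moment when the path is pruned. An NFA will certify that such a
moment occurs. If $\varphi$ is unsatisfiable, the certificate exists however the
pruning is done, and we can always prune a node about which a given DFA knows
nothing.

\medskip

\emph{Moves.}
A \emph{position} is an element of $[3t]$. There are two kinds of \emph{moves},
and each move assigns \emph{children} to positions.
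\begin{itemize}
\item Under the \emph{split} $S_h$, for $h\in[m]$, each position $p\le t$ has the
children $3p-2$, $3p-1$ and $3p$. They \emph{carry} the first, second and third
literal of $C_h$, respectively. Positions $p>t$ have no children.
\item Under the \emph{deletion} $D_i$, for $i\in[3t]$, each $p<i$ has the child
$p$, each $p>i$ has the child $p-1$, and $i$ has no child. No position carries a
literal.
\end{itemize}
Under any move, a position has at most one parent, and children are ordered like
their parents. The children of an interval form an interval. We count the empty
set as an interval.

If $\sigma$ is a satisfying assignment, the \emph{$\sigma$-pebble} follows a
sequence of moves in this way. It starts at position $1$. Under a split it goes
to the first child that carries a literal true under $\sigma$; if its position
exceeds $t$, it stays where it is. Under $D_i$ it is \emph{captured} if it is at
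$i$, and otherwise it goes to the unique child.

\medskip

\emph{Certificates.}
An \emph{assertion} is a pair $(P,M)$. Here $P\subseteq[3t]$ is a union of at
most two intervals. The \emph{mark} $M$ is either the symbol $*$ or a pair
$(p,\ell)$ of a position and a literal occurring in $\varphi$. The intended
meaning is that the pebble is in $P$, and that $\ell$ is true if the pebble is at
$p$. There are $O(t^5m)$ assertions. For a move $\mu$, we put a transition
$(P,M)\act{\mu}(P',M')$ whenever the following conditions hold.
\begin{enumerate}
\item[(A1)] If $\mu$ is a split, then $P\subseteq[t]$.
\item[(A2)] The set $P'$ contains every child of every position of $P$, except
that, if $M=(p,\ell)$, it may omit the children of $p$ that carry $\neg\ell$.
\item[(A3)] If $M'=(p',\ell)$, then $p'$ carries $\ell$, or $p'$ is a child of a
position $p$ with $M=(p,\ell)$.
\end{enumerate}
This defines an NFA with initial state $([t],*)$ and final state
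$(\emptyset,*)$. A finite sequence of moves is \emph{certified} if this NFA
accepts it.

\begin{lem}\label{lem:sound}
If $\sigma$ satisfies $\varphi$, then the $\sigma$-pebble is captured during
every certified sequence.
\end{lem}

\begin{proof}
Fix an accepting run. We show that, as long as the pebble is not captured, its
position $p$ and the current assertion $(P,M)$ satisfy two conditions: $p\in P$,
and if $M=(p,\ell)$ then $\ell$ is true under $\sigma$. This holds initially.

Consider a transition to $(P',M')$ during which the pebble is not captured.
By~(A1) the pebble goes to a child $p'$ of $p$. If $p'$ carries a literal, that
literal is true. So the exception in~(A2) does not apply to $p'$, and $p'\in P'$.
Now suppose that $M'=(p',\ell)$. By~(A3), either $p'$ carries $\ell$, or
$M=(p,\ell)$, since $p$ is the only parent of $p'$. In both cases $\ell$ is true.

The run ends with $P=\emptyset$, so the pebble must have been captured.
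\end{proof}

A \emph{round} for $h\in[m]$ is a sequence of moves
\[
S_h\;D_{i_{3t}}\,D_{i_{3t-1}}\cdots D_{i_{t+1}}
\qquad\text{with $i_w\in[w]$ for each $w$.}
\]
The \emph{occupied} positions are $[t]$ at the start of a round, $[3t]$ after the
split, and $[w-1]$ after $D_{i_w}$. Thus the children of the occupied positions
are exactly the next occupied positions. A \emph{play} is an infinite
concatenation of rounds for $h=1,\dots,m,1,\dots,m,\dots$ in this order.

\begin{lem}\label{lem:complete}
If $\varphi$ is unsatisfiable, then every play has a certified prefix.
\end{lem}

\begin{proof}
The pairs $(\tau,p)$, where $p$ is occupied after $\tau$ moves, form a finitely
branching forest under the child relation. A \emph{branch} is an infinite path
from a root. Once two branches have separated, they stay apart and keep their
left-to-right order. So the branches are totally ordered, and there are at most
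$3t$ of them. By K\"onig's lemma, if no branch passes through a set of nodes,
then the descendants of that set eventually die out.

Call $(\tau,P)$ \emph{reachable} if $P$ is an interval of positions occupied at
time $\tau$, and the first $\tau$ moves can lead from $([t],*)$ to $(P,*)$.
The pair $(0,[t])$ is reachable. Choose a reachable pair $(\tau,P)$ such that the
number of branches through $P$ at time $\tau$ is as small as possible.

A set of occupied positions always satisfies~(A1). So if it is a union of at
most two intervals, a run can continue by replacing it with its set of children
at each move. If no branch passes through $P$, this leads to $(\emptyset,*)$ and
we are done.

Otherwise let $\beta$ be the leftmost branch through $P$. In the next $m$ splits,
the positions of $\beta$ carry one literal from each clause. As $\varphi$ is
unsatisfiable, two of these literals are complementary. Say that $\beta$ carries
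$\ell$ at one split and $\neg\ell$ at a later one. Continue the run from $(P,*)$
by taking children. At the first of the two splits, put the mark $\ell$ on the
position of $\beta$, and then pass this mark down along $\beta$. Both operations
are allowed by~(A3). At the second split, omit the position of $\beta$, as
allowed by~(A2), and reset the mark to $*$.

We reach the assertion $(I_1\cup I_2,*)$, where the intervals $I_1$ and $I_2$
consist of the descendants of $P$ strictly to the left and to the right of
$\beta$. By the choice of $\beta$, no branch passes through $I_1$. Keep taking
children until the descendants of $I_1$ have died out. What remains is the
interval of descendants of $I_2$, so we obtain a reachable pair. Every branch
through this interval passes through $P$ and differs from $\beta$. This
contradicts the choice of $(\tau,P)$.
\end{proof}

\emph{The languages.}
The alphabet $\Lambda$ consists of the moves and of letters $Y_{i,b}$, for
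$i\in[3t]$ and $b\in[B]$. We read $Y_{i,b}$ as ``write $b$ on position $i$''.
The \emph{skeleton} of a word is the sequence of moves obtained by erasing these
letters. Let $Z_i=\{Y_{j,b'}: j\ne i,\ b'\in[B]\}$ and
\[
H_b=\Bigl(\{S_1,\dots,S_m\}\ \cup\ \bigcup_{i\in[3t]}
Z_i^*\,Y_{i,b}\,Z_i^*\,D_i\Bigr)^{*}.
\]
So in a word of $H_b$, the value written on a position just before its deletion
is always $b$. We define
\[
L_b=\{u\in H_b:\text{the skeleton of $u$ is certified}\}.
\]
The language $H_b$ has an NFA with $O(t)$ states. A product with the NFA of
assertions gives an NFA for $L_b$ with $O(t^6m)$ states. These automata can be
constructed in time $(mB)^{O(1)}$.

\begin{lem}\label{lem:yes}
If $\varphi$ is satisfiable, then $L_1,\dots,L_B$ have a classifier with
$(3t+1)B$ states.
\end{lem}

\begin{proof}
Fix a satisfying assignment $\sigma$. The classifier stores the position $p$ of
the $\sigma$-pebble and a value $v\in[B]$, initially $1$. On $Y_{p,b}$ it sets
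$v=b$, and it ignores $Y_{j,b}$ for $j\neq p$. On a move it updates $p$. When the
pebble is captured, it enters a sink state with output $v$. There are $B$ such
sinks, and the outputs of the other states are arbitrary.

On a word of $L_b$, the pebble is captured by some $D_i$, by
Lemma~\ref{lem:sound}. The letters between the preceding move and this $D_i$ form
a word of $Z_i^*Y_{i,b}Z_i^*$, and the pebble is at $i$ while they are read. So
the output is $b$.
\end{proof}

\begin{lem}\label{lem:no}
If $\varphi$ is unsatisfiable, then every complete DFA $\Aa$ with at most $2^B$
states confuses $L_1,\dots,L_B$.
\end{lem}

\begin{proof}
We construct a play one move at a time. Along with it we maintain words
$u_1\in H_1,\dots,u_B\in H_B$ whose skeleton is the part of the play built so
far, and which all lead $\Aa$ to the same state $q$. Initially all these words
are empty. If the next move has to be a split, we append it to each $u_b$.

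Suppose that the next move has to be a deletion, and that the occupied positions
are $[w]$. Then $w>t=B^2$. For $y\in[B]^w$ let
$Y(y)=Y_{1,y_1}\cdots Y_{w,y_w}$. There is a set $X\subseteq[B]^w$ of size at
least $B^w/2^B$ such that all words $Y(y)$ with $y\in X$ lead from $q$ to the
same state. We have
\[
\Bigl(\frac{B}{B-1}\Bigr)^{w}\ge\exp(w/B)>2^B,
\qquad\text{and therefore}\qquad |X|>(B-1)^w .
\]
If each coordinate missed some value on $X$, then $X$ would have at most
$(B-1)^w$ elements. So there is an $i\in[w]$ such that, for every $b\in[B]$, some
$y^b\in X$ has $y^b_i=b$. We choose $D_i$ as the next move, and append
$Y(y^b)\,D_i$ to $u_b$. The new word $u_b$ is in $H_b$, and all the new words
lead to the same state.

By Lemma~\ref{lem:complete}, some prefix of the resulting play is certified.
At that point of the construction, $u_b\in L_b$ for every $b$.
\end{proof}

Since $t=B^2$, Lemmas~\ref{lem:yes} and~\ref{lem:no} prove
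Proposition~\ref{prop:class}.

\section{An approximation algorithm}\label{sec:alg}

We prove Theorem~\ref{th:main}(3). Let $\Cc$ have $n$ states, and let $L=L(\Cc)$
and $k=\opt(\Cc)$. Let $W$ be the set of well-matched words, and let $U$ be the
set of words in which every return is matched. Note that $L\subseteq U$.
Following~\cite{AKMV05}, for $u,v\in W$ and $x,x'\in U$ we define
\begin{align*}
u\approx v&\quad\text{if}\quad y_1uy_2\in L\Leftrightarrow y_1vy_2\in L
\ \text{ for all words $y_1,y_2$},\\
x\sim x'&\quad\text{if}\quad xy\in L\Leftrightarrow x'y\in L
\ \text{ for all $y\in U$}.
\end{align*}
In any VPA for $L$, a word of $W$ induces a partial map on the states, and this
map determines its $\approx$-class. A word of $U$ either blocks or leads to a
state, and this outcome determines its $\sim$-class. Hence $\approx$ has at most
$(k+1)^k$ classes, and $\sim$ has at most $k+1$.

\begin{lem}\label{lem:canon}
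The language $L$ is accepted by a VPA $\Bb$ whose states are the pairs
$([x]_\sim,[u]_\approx)$. In particular $|\Bb|\le(k+1)^{k+1}$.
\end{lem}

\begin{proof}
The initial state is the pair of classes of the empty word $\epsilon$, and
$([x],[u])$ is final if $x\in L$. The transitions are as follows.
\begin{itemize}
\item On an internal symbol $a$, go from $([x],[u])$ to $([xa],[ua])$.
\item On a call $c$, go from $([x],[u])$ to $([xc],[\epsilon])$ and push
$([x],[u],c)$.
\item On a return $r$, pop $([x],[u],c)$ and go from $([x'],[v])$ to
$([xcvr],[ucvr])$.
\end{itemize}
They are well defined for three reasons: $\approx$ is preserved by concatenation
and by $v\mapsto cvr$; $\sim$ is preserved by appending a word of $U$; and
$u\approx v$ implies $xu\sim xv$. By induction, after reading $x\in U$ the
automaton is in state $([x],[u])$, where $u$ is the longest well-matched suffix
of $x$. It blocks on all other words. So it accepts $L$.
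\end{proof}

\begin{lem}\label{lem:compute}
In polynomial time, one can construct $\Bb$ or find that $\approx$ has more than
$n$ classes.
\end{lem}

\begin{proof}
We represent $u\in W$ by the partial map $f_u$ that it induces on the states of
$\Cc$. We represent $x\in U$ by the state of $\Cc$ that it reaches, or by $\bot$.
The representations of $uv$, $cvr$, $xu$ and $xc$ can be computed from those of
their parts.

To test $x\sim x'$, compare the languages accepted by $\Cc$ from the two
representing states, where $\bot$ gives the empty language. To test
$u\approx v$, take two copies of $\Cc$, with the initial state in the first and
the final states in the second. Add a new internal letter $\diamond$ that leads
from $q$ in the first copy to $f_u(q)$ in the second. This VPA accepts
$\{y_1{\diamond}y_2: y_1uy_2\in L\}$, and we compare it with the corresponding VPA
for $v$. Both tests are equivalence tests for deterministic VPA, so they take
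polynomial time.

Starting from $\epsilon$ and the internal symbols, close under concatenation and
$v\mapsto cvr$, keeping one representative of each $\approx$-class. Stop if more
than $n$ classes appear. Otherwise all classes are found after polynomially many
tests. The at most $n+1$ classes of $\sim$ are then found in the same way, by
starting from $\epsilon$ and appending calls and representatives of
$\approx$-classes. The transitions of $\Bb$ take polynomially many further tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Run the procedure of Lemma~\ref{lem:compute}. If it finds more than $n$ classes,
then $n<(k+1)^k$ and we return $\Cc$. Otherwise we return the smaller of $\Bb$
and $\Cc$. In both cases the output has size at most $\min\{n,(k+1)^{k+1}\}$.

For $n\ge4$, let $k_0$ be the largest integer with $(k_0+1)^{k_0+1}\le n$. Then
$k_0=\Theta(\log n/\log\log n)$. If $k\ge k_0$, the ratio is at most $n/k_0$.
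If $k<k_0$, it is at most $(k+1)^{k+1}/k\le(k_0+1)^{k_0+1}/k_0\le n/k_0$.
\end{proof}

\section*{Conclusions}

Minimization of deterministic VPA is NP-hard to approximate within
$n^{1-\varepsilon}$ as soon as the alphabet allows the stack to be used. The
constant $\varepsilon$ cannot be replaced by a function tending to $0$ in this
NP-hardness statement unless (H) fails. Indeed, the stack symbols of a VPA can be
taken to be pairs of a state and a call. So over a fixed alphabet there are only
$2^{O(g^2\log g)}$ automata with at most $g$ states to try. Trying them all gives
the ratio $n/g$, in subexponential time when $g=n^{o(1)}$.

Under (H), the best polynomial-time ratio is $n/(\log n)^{\Theta(1)}$. We have not
determined the exponent of the logarithm, and our proof gives a large value of
$\gamma$. In particular, it remains open whether the ratio
$O(n\log\log n/\log n)$ is optimal.

\end{document}
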